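\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\Sone}{\mathbf S^1}

\begin{document}

\title[The Central Limit Theorem on the circle]{A Short Proof of the Central Limit Theorem for Function Systems on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Szarek--Zdunik Central Limit Theorem for random iterations of circle homeomorphisms. It rests on one inequality for the $q$--variation of a function and uses no contraction of orbits.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Markov chain obtained by composing, independently and at random, finitely many homeomorphisms of the circle. Szarek and Zdunik \cite{SZ} proved that if the maps act minimally and preserve no common probability measure, then the chain satisfies the Central Limit Theorem (CLT) for every Lipschitz or H\"older observable and every starting point.

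Our aim is to prove this theorem, in full, by a simpler argument. The proof in the arXiv version of \cite{SZ} starts from Malicet's theorem \cite{Malicet} that small intervals are contracted exponentially fast, which is based on an invariance principle for cocycles. It then builds a pairing of random trajectories and checks the condition of Maxwell and Woodroofe \cite{MW}. Further limit theorems were obtained by \L uczy\'nska and Szarek \cite{LS}, by Gelfert and Salcedo \cite{GS} for locally contracting systems, and by Barrientos and Malicet \cite{BM} for diffeomorphisms; see \cite{HHOS} for maps of an interval. Choi \cite{Choi} gave another proof of exponential synchronization, by means of Gou\"ezel's pivoting technique. The proofs of the CLT known to us all pass through a contraction property of the random orbits.

We work instead with the transition operator $U$ and the $q$--variation $V$ of Wiener and Young \cite{Wiener,Young}, a seminorm which every homeomorphism preserves. The whole matter is the inequality
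$$
V(f)\le C\,V(f-Uf).
$$
If it failed, the variation of an almost fixed function of $U$ would be spread over the circle according to an almost invariant measure, and a limit of such measures would be preserved by all the maps. The inequality gives a continuous solution of the Poisson equation, and the CLT follows. Apart from elementary facts on weak convergence of measures, the only result we quote is the CLT for martingales with bounded increments.

We have not found this inequality in the literature, but several ideas around it are known. Dinh, Kaufmann and Wu (see \cite{DKW} and the references there) study random M\"obius maps through a norm which the maps preserve, the Dirichlet norm on the sphere. Passing from almost invariant vectors to an invariant measure is a classical device in the theory of amenability. The reduction of the CLT to martingales through the Poisson equation is due to Gordin and Lif\v sic \cite{GL}, and their theorem is also used in \cite{HHOS}.

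Sections \ref{sec:notation} and \ref{sec:variation} contain the definitions. The inequality is proved in Section \ref{sec:ergodicity}, where it also yields unique ergodicity, and the CLT is deduced in Section \ref{sec:clt}.

\section{Notation and the Markov operator}\label{sec:notation}

Let $\Sone$ be the circle of length $1$. An \emph{interval} is a closed arc $[x,y]$, traversed counterclockwise from $x$ to $y\ne x$. We write $C(\Sone)$ for the space of continuous real functions with the supremum norm $\|\cdot\|$, and $\langle f,\mu\rangle$ for the integral of $f$ against a Borel measure $\mu$.

Throughout, $\Gamma=\{g_1,\dots,g_k\}$ is a family of homeomorphisms of $\Sone$, not necessarily orientation preserving. As in \cite{SZ}, a probability vector ${\bf p}=(p_1,\dots,p_k)$ has strictly positive entries. The family $\Gamma$ acts \emph{minimally} if every orbit of the semigroup it generates is dense. A probability measure $\nu$ is \emph{$\Gamma$--invariant} if $\nu\circ g^{-1}=\nu$ for every $g\in\Gamma$.

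The transition operator of the iterated function system $(\Gamma,{\bf p})$ is
$$
Uf=\sum_{i=1}^k p_i\, f\circ g_i\qquad\text{for $f\in C(\Sone)$.}
$$
A probability measure $\mu$ is \emph{stationary} if $\langle Uf,\mu\rangle=\langle f,\mu\rangle$ for all $f\in C(\Sone)$. At least one such measure exists, by the Krylov--Bogolyubov averaging argument.

\section{The $q$--variation}\label{sec:variation}

For $f\in C(\Sone)$ and an interval $I$ put $\osc_I f=\max_I f-\min_I f$. The oscillation over the whole circle is denoted by $\osc f$.

\begin{defn}
Fix $q\in[2,\infty)$. The \emph{$q$--variation} of $f\in C(\Sone)$ is
$$
V(f)=\sup_{\mathcal I}\Big(\sum_{I\in\mathcal I}(\osc_I f)^q\Big)^{1/q},
$$
where $\mathcal I$ runs over the finite families of pairwise disjoint intervals.
\end{defn}

By Minkowski's inequality, $V$ is a seminorm on the space of functions for which it is finite. We shall use three immediate properties.
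\begin{itemize}
\item[{\bf (V1)}] $\osc f\le V(f)$. Hence $\|f\|\le V(f)$ whenever $f$ vanishes at some point.
\item[{\bf (V2)}] $V(f\circ g)=V(f)$ for every homeomorphism $g$, since $g$ maps disjoint intervals to disjoint intervals. Hence $V(Uf)\le V(f)$.
\item[{\bf (V3)}] If $f$ is H\"older with exponent $\alpha\ge 1/q$ and constant $L$, then $V(f)\le L$. Indeed, $(\osc_I f)^q\le L^q|I|$, and the lengths $|I|$ add up to at most $1$.
\end{itemize}

\section{Ergodicity and the Poisson equation}\label{sec:ergodicity}

Minimality enters only through the following form of the maximum principle.

\begin{lem}\label{lem:max}
Let $\Gamma$ act minimally, and let $f_n\in C(\Sone)$ satisfy $V(f_n)\le1$ and $V(f_n-Uf_n)\to0$. Then $\osc f_n\to0$.
\end{lem}

\begin{proof}
Let $f_n$ attain its maximum at $x_n$ and its minimum at $y_n$. If the claim is false, we may pass to a subsequence along which $\osc f_n\ge c>0$, $x_n\to x$ and $y_n\to y$.

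The function $f_n-Uf_n$ is nonnegative at $x_n$ and nonpositive at $y_n$, so $\varepsilon_n:=\|f_n-Uf_n\|\to0$ by {\bf (V1)}. The function $u_n=\max f_n-f_n$ is nonnegative, and therefore
$$
p_i\,u_n(g_i(z))\le Uu_n(z)\le u_n(z)+\varepsilon_n\qquad\text{for $z\in\Sone$, $i=1,\dots,k$.}
$$
Since $u_n(x_n)=0$, induction on the length of a composition gives $u_n(g(x_n))\to0$ for each $g$ in the semigroup generated by $\Gamma$.

Given an interval $J$, choose such a $g$ with $g(x)$ in the interior of $J$. Then $g(x_n)\in J$ for large $n$, and so $\max f_n-\max_J f_n\to0$. The same argument applies to $-f_n$ and $y_n$. Thus $\liminf_n\osc_J f_n\ge c$ for every interval $J$. Taking $N$ disjoint intervals we get $Nc^q\le1$, which is false for large $N$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Assume that $\Gamma$ acts minimally and that there is no $\Gamma$--invariant probability measure. Then there is a constant $C=C(\Gamma,{\bf p},q)$ such that
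$$
V(f)\le C\,V(f-Uf)\qquad\text{for all $f\in C(\Sone)$ with $V(f)<\infty$.}
$$
\end{prop}

\begin{proof}
Otherwise there are $f_n\in C(\Sone)$ with $V(f_n)=1$ and $V(f_n-Uf_n)\to0$. For an interval $I$ write
$$
m_n(I)=(\osc_I f_n)^q.
$$
The sum of $m_n$ over any finite disjoint family is at most $1$. By Lemma \ref{lem:max} we also have $m_n(I)\le\rho_n:=(\osc f_n)^q\to0$. We shall construct a $\Gamma$--invariant measure from these weights.

\smallskip
\emph{Step 1. There are finite families $\mathcal I_n$ of disjoint intervals such that}
\begin{equation}\label{eq:weights}
\sum_{I\in\mathcal I_n}m_n(I)\to1\qquad\text{and}\qquad
\sum_{I\in\mathcal I_n}\big|m_n(g(I))-m_n(I)\big|\to0\quad\text{for $g\in\Gamma$.}
\end{equation}

Put $g_0=\mathrm{id}$, $w_0=1/2$ and $w_i=p_i/2$ for $i=1,\dots,k$. The function
$$
F_n=\sum_{i=0}^k w_i\,f_n\circ g_i=f_n-\tfrac12(f_n-Uf_n)
$$
satisfies $V(F_n)\to1$. Choose $\mathcal I_n$ so that $\sum_{I\in\mathcal I_n}(\osc_I F_n)^q\to1$. In the Euclidean space $\mathbb R^{\mathcal I_n}$ consider the vectors
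$$
a_{n,i}=\big(m_n(g_i(I))^{1/2}\big)_{I\in\mathcal I_n},\qquad i=0,\dots,k.
$$
The intervals $g_i(I)$, $I\in\mathcal I_n$, are disjoint, so $|a_{n,i}|\le1$. Since $t\mapsto t^{q/2}$ is convex,
$$
(\osc_I F_n)^{q/2}\le\Big(\sum_i w_i\osc_{g_i(I)}f_n\Big)^{q/2}\le\sum_i w_i\,m_n(g_i(I))^{1/2}.
$$
Squaring and summing over $I$ shows that $|\sum_i w_ia_{n,i}|\to1$. Consequently
$$
\sum_{i<j}w_iw_j\,|a_{n,i}-a_{n,j}|^2=\sum_i w_i|a_{n,i}|^2-\Big|\sum_i w_ia_{n,i}\Big|^2\to0 .
$$
Hence $|a_{n,i}-a_{n,0}|\to0$ for every $i$, and $|a_{n,0}|\to1$. This gives \eqref{eq:weights}: the first sum there equals $|a_{n,0}|^2$, and by the Cauchy--Schwarz inequality the second sum, for $g=g_i$, is at most $2|a_{n,i}-a_{n,0}|$.

\smallskip
\emph{Step 2. The invariant measure.} Pick a point $x_I$ in each $I\in\mathcal I_n$ and set
$$
\nu_n=\sum_{I\in\mathcal I_n}m_n(I)\,\delta_{x_I}.
$$
By \eqref{eq:weights}, after passing to a subsequence, $\nu_n$ converges weakly to a probability measure $\nu$. Fix $g\in\Gamma$ and an interval $J=[x,y]$ whose endpoints are atoms neither of $\nu$ nor of $\nu\circ g^{-1}$.

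Form a new family by taking the intervals of $g(\mathcal I_n)$ which lie inside $J$ and the intervals of $\mathcal I_n$ which lie outside $J$. Its members are again pairwise disjoint, so
\begin{equation}\label{eq:paste}
\sum_{I\in\mathcal I_n:\ g(I)\subset J}m_n(g(I))+\sum_{I\in\mathcal I_n:\ I\cap J=\emptyset}m_n(I)\le1 .
\end{equation}
By \eqref{eq:weights}, replacing $m_n(g(I))$ with $m_n(I)$ in the first sum changes it by $o(1)$. In each of the families $\mathcal I_n$ and $g(\mathcal I_n)$, at most two intervals contain an endpoint of $J$, and every other interval lies inside $J$ or outside $J$. As all the weights are at most $\rho_n$, inequality \eqref{eq:paste} yields
$$
\nu_n(g^{-1}(J))+\nu_n(\Sone\setminus J)\le1+4\rho_n+o(1).
$$
Letting $n\to\infty$, we obtain $\nu(g^{-1}(J))\le\nu(J)$. The same inequality holds for $[y,x]$, and both measures have total mass $1$, so $\nu(g^{-1}(J))=\nu(J)$. Only countably many endpoints were excluded, and therefore $\nu\circ g^{-1}=\nu$. Since $g\in\Gamma$ was arbitrary, $\nu$ is $\Gamma$--invariant, a contradiction.
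\end{proof}

We can now solve the Poisson equation. The uniqueness assertion below is known \cite{Malicet}, but it comes here at no extra cost.

\begin{thm}\label{thm:poisson}
Under the assumptions of Proposition \ref{prop:key}, the system $(\Gamma,{\bf p})$ has exactly one stationary measure $\mu_*$. For every H\"older continuous $\varphi:\Sone\to\mathbb R$ with $\langle\varphi,\mu_*\rangle=0$ there is $h\in C(\Sone)$ such that $h-Uh=\varphi$.
\end{thm}

\begin{proof}
Let $\mu_*$ be any stationary measure and let $\varphi$ be as stated. By {\bf (V3)} we may choose $q$ with $V(\varphi)<\infty$. Put
$$
u_n=\varphi+U\varphi+\dots+U^{n-1}\varphi,\qquad h_n=\frac{u_1+\dots+u_n}{n}.
$$
These functions have finite $q$--variation, and
$$
u_n-Uu_n=\varphi-U^n\varphi,\qquad h_n-Uh_n=\varphi-\frac1n\,Uu_n.
$$
They also have zero integral against $\mu_*$, so {\bf (V1)} bounds their supremum norms, and those of their differences, by $V$. Proposition \ref{prop:key} and {\bf (V2)} give first
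$$
\|u_n\|\le V(u_n)\le K:=2C\,V(\varphi),
$$
and then
$$
\|h_n-h_l\|\le V(h_n-h_l)\le C\,V\Big(\frac1l\,Uu_l-\frac1n\,Uu_n\Big)\le CK\Big(\frac1l+\frac1n\Big).
$$
Thus $h_n$ converges uniformly to some $h\in C(\Sone)$, and $h-Uh=\varphi$.

If $\mu$ is any stationary measure, then $\langle\varphi,\mu\rangle=\langle h-Uh,\mu\rangle=0$. This holds for all Lipschitz $\varphi$ with $\langle\varphi,\mu_*\rangle=0$, so $\mu=\mu_*$.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

Let $i_1,i_2,\dots$ be independent random indices with law ${\bf p}$. Let $X_0$ be a random point of $\Sone$, independent of them and with an arbitrary distribution, and put $X_n=g_{i_n}(X_{n-1})$. This covers both the stationary chain and the chain started at a given point. For a function $\varphi$ set
$$
S_n=\sum_{j=0}^n\big(\varphi(X_j)-\langle\varphi,\mu_*\rangle\big).
$$
We recall the martingale CLT in its simplest form (see \cite{Brown} and \cite[Corollary 3.1]{HH}). As usual, $\mathcal N(0,0)$ means the point mass at $0$.

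\begin{prop}\label{prop:mclt}
Let $(D_j)_{j\ge1}$ be a uniformly bounded sequence of martingale differences with respect to a filtration $(\mathcal F_j)_{j\ge0}$. If $\frac1n\sum_{j=1}^n\mathbb E(D_j^2\,|\,\mathcal F_{j-1})$ converges in probability to a constant $\sigma^2\ge0$, then $(D_1+\dots+D_n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{prop}

Here is the theorem of Szarek and Zdunik, including its extension to H\"older observables.

\begin{thm}\label{thm:clt}
Assume that $\Gamma$ acts minimally and that there is no $\Gamma$--invariant probability measure. Let ${\bf p}$ be any probability vector and let $\varphi:\Sone\to\mathbb R$ be H\"older continuous. Then the limit $\sigma^2=\lim_{n\to\infty}\mathbb E S_n^2/n$ exists, is finite and does not depend on the distribution of $X_0$. For every such distribution, $S_n/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
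\end{thm}

\begin{proof}
We may assume that $\langle\varphi,\mu_*\rangle=0$. Take $h$ from Theorem \ref{thm:poisson} and put
$$
D_j=h(X_j)-Uh(X_{j-1}),\qquad M_n=D_1+\dots+D_n.
$$
The $D_j$ are martingale differences for the filtration $\mathcal F_j$ generated by $X_0,i_1,\dots,i_j$, and $|D_j|\le2\|h\|$. Since $\varphi=h-Uh$, we have $S_n=M_n+h(X_0)-Uh(X_n)$, so that
\begin{equation}\label{eq:mart}
|S_n-M_n|\le2\|h\|.
\end{equation}
As $\mathbb E M_n^2\le4n\|h\|^2$, it follows that $S_n/n\to0$ in $L^2$. This applies to every Lipschitz observable. By uniform approximation we conclude that
\begin{equation}\label{eq:lln}
\frac1n\sum_{j=0}^{n-1}\psi(X_j)\to\langle\psi,\mu_*\rangle\quad\text{in $L^2$, for every $\psi\in C(\Sone)$.}
\end{equation}

Now $\mathbb E(D_j^2\,|\,\mathcal F_{j-1})=\psi(X_{j-1})$ for the continuous function $\psi=U(h^2)-(Uh)^2$. Set $\sigma^2=\langle\psi,\mu_*\rangle$, which does not depend on $X_0$. By \eqref{eq:lln} we have $\mathbb E M_n^2/n\to\sigma^2$, and Proposition \ref{prop:mclt} shows that $M_n/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$. By \eqref{eq:mart}, both statements hold with $S_n$ in place of $M_n$.
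\end{proof}

\begin{rem}
H\"older continuity of $\varphi$ was used only to ensure that $V(\varphi)<\infty$. Theorems \ref{thm:poisson} and \ref{thm:clt} therefore hold for every continuous function with finite $q$--variation for some $q$. This class of observables is preserved by all continuous changes of coordinate on the circle.
\end{rem}

\end{document}
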